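\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{asump}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\p}{\partial}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\iu}{\mathrm{i}\mkern1mu}

\title{An energy approach to high-frequency homogenization near the Dirac points in bubbly honeycomb crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ammari, Hiltunen and Yu showed that a Bloch eigenfunction of a bubbly honeycomb crystal near a Dirac point is, to leading order, a sum of two fixed microscopic fields whose envelopes solve a Dirac system. Their proof uses expansions of quasi-periodic layer potentials and the Dirac cone theorem of a companion paper. We give a short, self-contained proof which needs neither. One Poincar\'e inequality reduces the eigenvalue problem to a $2\times2$ matrix, and one trial function shows that the Dirac velocity is not zero. The bubbles may have any Lipschitz shape with the honeycomb symmetries, and the error estimate is pointwise and uniform in the whole plane.
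\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35B27, 35P15, 35C20.

\medskip
\noindent\textbf{Keywords.} Honeycomb lattice, Dirac equation, Minnaert resonance, capacitance matrix, min--max principle, high contrast.

\section{Introduction}

A periodic array of gas bubbles in a liquid carries waves which are much longer than its period. When the bubbles form a honeycomb, the two lowest bands touch at the corners of the Brillouin zone. Near such a corner, a Bloch wave varies rapidly from bubble to bubble, while its envelope varies slowly and behaves like a wave in a medium of near-zero refractive index.

For Schr\"odinger operators, Dirac points and the associated envelope equations were established by Fefferman and Weinstein \cite{FW12,FW14}. For bubbles, the Dirac cone was obtained in \cite{honeycomb} by layer potentials and Gohberg--Sigal theory. Ammari, Hiltunen and Yu \cite{AHY} combined that result with expansions of the quasi-periodic Green's function, following the treatment of the square lattice in \cite{ALZ}, and derived the Dirac system for the envelopes. The time-dependent theory of \cite{AFJ} builds on \cite{honeycomb,AHY}. In other high-contrast honeycomb media, a non-zero Dirac velocity is obtained under a non-degeneracy hypothesis \cite{CW} or, for small inclusions, through an Ewald representation \cite{HLL}.

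In this paper, we prove the main theorem of \cite{AHY} directly from the weak form of the equation. No result of \cite{honeycomb,AHY} is used. Let $s$ be the scale of the lattice and $\delta=\mu s^2$ the density contrast. Three observations keep the proof short.
\begin{itemize}
\item The theorem only requires the capacitance approximation with an error $\O(\delta)$, which is no larger than the Taylor remainder in the quasi-periodicity. The min--max principle gives this accuracy, so there is no need to construct the exact cone.
\item The difference of the two microscopic fields has no zeros in a certain strip. Slowing down its phase lowers its energy at first order. This forces the Dirac velocity to be non-zero, and we never have to compute it.
\item The pointwise error is allowed to be $\O(s)=\O(\sqrt\delta)$, which is exactly the size of the energy norm of an eigenfunction. In two dimensions, hole filling converts one bound into the other.
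\end{itemize}

Several ingredients have earlier sources. The capacitance matrix and the statements of Lemmas \ref{lem:C} and \ref{lem:c} are due to \cite{honeycomb}. We claim no novelty for the use of symmetry, which goes back to \cite{FW12,honeycomb}, or for bringing reflections and the maximum principle to bear on Lemma \ref{lem:c}. Twisting the phase of a trial function is the device behind Bloch's theorem on currents \cite{Bohm}. Quadratic forms were used for high-contrast bands in \cite{HL,CW}. Variational derivations of capacitance models, based on Dirichlet-to-Neumann maps, are found in \cite{FA,AQ,AMQ}; Lemmas \ref{lem:P} and \ref{lem:red} are close to these in spirit, but involve no frequency-dependent operator. Hole filling is due to Widman \cite{Widman}. For Poincar\'e inequalities and regularity estimates which are uniform in the contrast, see \cite{PS,Shen}.

The paper has the following plan. Section \ref{sec:setup} sets up the problem and analyses the capacitance matrix. Section \ref{sec:efunc} describes the eigenfunctions of the first two bands. In Section \ref{sec:hom}, we rescale the crystal and prove the main result, Theorem \ref{thm:main}. Section \ref{sec:conclusion} comments on the scope of the argument.

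\section{Problem statement and preliminaries}\label{sec:setup}

Here we fix the notation and prove the two facts about the capacitance matrix that will be needed.

\subsection{Problem formulation}

The geometry is that of \cite{AHY}. Let $L>0$ and $h=\sqrt3L/2$. The lattice $\Lambda$ is generated by $l_1=(h,L/2)$ and $l_2=(h,-L/2)$, and its unit cell is $Y=\{t_1l_1+t_2l_2: 0\le t_1,t_2\le1\}$. With $R$ the rotation by $-2\pi/3$ about the origin, and $y=(y_1,y_2)$, put
\[
R_0y=l_1+l_2-y,\quad R_1y=Ry+l_1,\quad R_2y=Ry+2l_1,\quad R_3y=(2h-y_1,y_2).
\]
The bubbles $D_1,D_2$ are connected Lipschitz domains with disjoint closures in the interior of $Y$, and
\[
R_1D_1=D_1,\qquad R_2D_2=D_2,\qquad R_0D_1=R_3D_1=D_2.
\]
Since $R_1$ permutes the sides of the triangle with vertices $0,l_1,l_2$, the set $\overline{D_1}$ lies in the interior of this triangle. Write $D=D_1\cup D_2$ and $\Ccal=D+\Lambda$.

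Let $\Lambda^*$ be the dual lattice. We work at the Dirac point
\[
\alpha^*=\frac{2\pi}{L}\Big(\frac1{\sqrt3},\frac13\Big),\qquad\text{for which}\quad \alpha^*\cdot l_1=\frac{4\pi}3,\quad \alpha^*\cdot l_2=\frac{2\pi}3.
\]
Modulo $\Lambda^*$, it is fixed by $R^T$ and by the reflection in the second axis. We set $\tau=e^{2\pi\iu/3}$. Throughout, $\alpha=\alpha^*+\zeta$, with $\zeta$ in a fixed small disc about $0$.

As in the main theorem of \cite{AHY}, both wave speeds equal $1$. Let $\delta\in(0,1)$ be the ratio of the density in the bubbles to that in the liquid, and let $\sigma=1$ in $\Ccal$ and $\sigma=\delta$ elsewhere. A Bloch eigenfunction with frequency $\omega$ is a non-zero solution of $\nabla\cdot\sigma\nabla u+\omega^2\sigma u=0$ in the space
\[
H^\alpha=\{u\in H^1_{\rm loc}(\R^2): u(y+l)=e^{\iu\alpha\cdot l}u(y)\text{ for all }l\in\Lambda\}.
\]
Equivalently,
\begin{equation}\label{eq:weak}
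a(u,v)=\omega^2b(u,v)\quad\text{for all }v\in H^\alpha,\qquad a(u,v)=\int_Y\sigma\nabla u\cdot\nabla\bar v,\quad b(u,v)=\int_Y\sigma u\bar v.
\end{equation}
We call $u$ \emph{normalized} if $b(u,u)=|D_1|$. The frequencies $\omega_1^\alpha\le\omega_2^\alpha\le\cdots$ are given by the min--max principle. They are continuous in $\alpha$, because multiplication by $e^{-\iu\zeta\cdot y}$ turns \eqref{eq:weak} into a problem on $H^{\alpha^*}$ with coefficients polynomial in $\zeta$.

We equip $H^\alpha$ with the inner product $\langle u,v\rangle=\int_Y\nabla u\cdot\nabla\bar v$ and the corresponding norm $\|\cdot\|$. Fourier series show that $\|u\|_{L^2(Y)}\lesssim\|u\|$. Here and in Section \ref{sec:efunc}, the constants in $\lesssim$ and $\O(\cdot)$ depend only on $D$ and $L$.

Besides the maximum principle and the Poincar\'e and extension theorems for Lipschitz domains, we use two qualitative facts \cite[Chapter 8]{GT}. Weak solutions of $\nabla\cdot\sigma\nabla u+\omega^2\sigma u=0$ are continuous. Weak solutions of the Dirichlet problem for the Laplacian with locally constant data are continuous up to a Lipschitz boundary.

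\subsection{Capacitance matrix near the Dirac point}

For $j=1,2$, let $V_j^\alpha\in H^\alpha$ equal $1$ on $D_j$, vanish on the other bubble of $Y$, and be harmonic outside $\overline\Ccal$. Define
\[
C^\alpha_{ij}=\langle V_j^\alpha,V_i^\alpha\rangle,\qquad S_j=V_j^{\alpha^*},\qquad V_p=p_1V_1^\alpha+p_2V_2^\alpha\quad(p\in\C^2).
\]
These are the objects of \cite{AHY}. Indeed, the single layer potential with boundary values $\chi_{\p D_j}$ used there equals $V_j^\alpha$ by uniqueness, and Green's formula identifies the two definitions of $C^\alpha$.

The function $V_p$ is orthogonal to every element of $H^\alpha$ which vanishes on $D$. This gives Dirichlet's principle:
\begin{equation}\label{eq:DP}
p^*C^\alpha p=\|V_p\|^2\le\|v\|^2\qquad\text{if }v\in H^\alpha\text{ and }v=p_j\text{ on }D_j,\ j=1,2.
\end{equation}
Since $R_1D_2=D_2-l_1$, uniqueness also gives
\begin{equation}\label{eq:sym}
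V_1^\alpha\circ R_1=V_1^{R^T\alpha},\quad V_2^\alpha\circ R_1=e^{-\iu\alpha\cdot l_1}V_2^{R^T\alpha},\quad \overline{V_1^\alpha\circ R_0}=V_2^\alpha,\quad S_1\circ R_3=S_2.
\end{equation}

\begin{lemma}\label{lem:C}
There are $c_1>0$ and $c\in\C$ such that
\[
C^{\alpha^*+\zeta}=c_1I+M(\zeta)+\O(|\zeta|^2),\qquad M(\zeta)=\begin{bmatrix}0&c(\zeta_1-\iu\zeta_2)\\ \bar c(\zeta_1+\iu\zeta_2)&0\end{bmatrix}.
\]
The matrix $M(\zeta)$ has eigenvalues $\pm|c||\zeta|$.
\end{lemma}

\begin{proof}
Let $\eta_j$ be a smooth cut-off, supported in the interior of $Y$, which agrees with $V_j^\alpha$ on $D$. On $Y$ we have $e^{-\iu\zeta\cdot y}V_j^\alpha=e^{-\iu\zeta\cdot y}\eta_j+g$, where $g$ minimizes $\int_Y|(\nabla+\iu\zeta)(e^{-\iu\zeta\cdot y}\eta_j+g)|^2$ among the elements of $H^{\alpha^*}$ vanishing on $D$. This is a coercive quadratic problem on a fixed space, with coefficients smooth in $\zeta$. Hence $g$ and $C^\alpha$ are smooth in $\zeta$.

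The integral of a periodic function is the same over every fundamental domain. So \eqref{eq:sym} and $e^{-\iu\alpha^*\cdot l_1}=\tau$ give $C_{11}^\alpha=C_{22}^\alpha$ and
\[
C_{11}^{\alpha^*+\zeta}=C_{11}^{\alpha^*+R^T\zeta},\qquad C_{12}^{\alpha^*+\zeta}=\tau e^{-\iu\zeta\cdot l_1}C_{12}^{\alpha^*+R^T\zeta}.
\]
Thus the gradient of $C_{11}^\alpha$ vanishes at $\alpha^*$, and $C_{12}^{\alpha^*}=0$. Write the linear part of $C_{12}^{\alpha^*+\zeta}$ as $c(\zeta_1-\iu\zeta_2)+c'(\zeta_1+\iu\zeta_2)$. As $R^T$ multiplies $\zeta_1+\iu\zeta_2$ by $\tau$, we get $c'=\tau^2c'$, so $c'=0$. Finally, $C^\alpha$ is Hermitian and $c_1=\|S_1\|^2>0$.
\end{proof}

In particular, $c_1$ and $c$ are the constants denoted by $c_1^{\alpha^*}$ and $c$ in \cite{AHY}.

\subsection{Non-vanishing of the Dirac velocity}

\begin{lemma}\label{lem:c}
The constant $c$ is not zero.
\end{lemma}

\begin{proof}
Filling in any holes of the bubbles changes neither $V_j^\alpha$ nor $C^\alpha$, so we may assume that $\R^2\setminus\overline\Ccal$ is connected. Let $\phi=S_1-S_2$, which has modulus $1$ on $\overline\Ccal$, and let $\Sigma=(0,h)\times\R$.

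\emph{Step 1: $\phi$ vanishes on $\p\Sigma$ and nowhere in $\Sigma$.} By \eqref{eq:sym} and quasi-periodicity,
\[
\phi(2h-y_1,y_2)=-\phi(y),\qquad \phi(y_1,-y_2)=\overline{\phi(y)},\qquad \phi(y_1,y_2+L)=\tau\phi(y).
\]
Hence $\phi=0$ on the line $y_1=h$, and so also on its translate $y_1=0$. Moreover, $\phi$ is real on $y_2=0$ and, having period $3L$ in $y_2$, on $y_2=3L/2$. Thus $\operatorname{Im}\phi=0$ on the boundary of $Q=(0,h)\times(0,3L/2)$. The only bubbles which can meet $\overline Q$ are
\[
D_1,\qquad D_2-l_2,\qquad D_1+l_1-l_2,\qquad D_2+l_1-2l_2,
\]
and on these $\phi$ equals $1$, $e^{\iu\pi/3}$, $e^{2\iu\pi/3}$ and $-1$. By the maximum principle, $\operatorname{Im}\phi\ge0$ in $Q$.

A zero of $\phi$ in $Q$ would lie outside $\overline\Ccal$ and be a local minimum of the harmonic function $\operatorname{Im}\phi$. This function would then vanish near that point, and by analyticity in all of $\R^2\setminus\overline\Ccal$. That contradicts its value on $\p D_2-l_2$. The translates of $Q$ by multiples of $(0,L)$ cover $\Sigma$, which proves the claim.

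\emph{Step 2: a trial function.} Since $\Sigma$ is simply connected, $\phi=|\phi|e^{\iu\theta}$ there, with $\theta$ continuous and in $H^1_{\rm loc}(\Sigma)$. The phase $\theta$ is constant on each bubble, and $\theta(y_1,y_2+L)-\theta(y)$ is a constant $\gamma$ with $e^{\iu\gamma}=\tau$. In particular, $\theta$ is not constant. Integrating over the fundamental domain $(0,h)\times(0,L)$, we therefore have
\[
J:=\int|\phi|^2|\nabla\theta|^2>0.
\]
For small $t>0$, put $\alpha=\alpha^*-(0,t\gamma/L)$ and $\phi_t=|\phi|e^{\iu(1-t)\theta}$ in $\Sigma$. This function is $\alpha$-quasi-periodic under translation by $(0,L)=l_1-l_2$. It tends to zero at $\p\Sigma$, and
\[
|\nabla\phi_t|^2=|\nabla\phi|^2-(2t-t^2)|\phi|^2|\nabla\theta|^2.
\]
So the rule $\phi_t(y+l_1)=e^{\iu\alpha\cdot l_1}\phi_t(y)$ extends it to a continuous element of $H^\alpha$. On $D_1$ and on $D_2$ it is a constant of modulus $1$. As $\|\phi\|^2=2c_1$, Lemma \ref{lem:C} and \eqref{eq:DP} yield
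\[
2c_1-2|c|\frac{|\gamma|}{L}t-\O(t^2)\le\|\phi_t\|^2=2c_1-(2t-t^2)J.
\]
Letting $t\to0$, we find $|c||\gamma|\ge LJ>0$.
\end{proof}

\section{Bloch eigenfunctions near Dirac points}\label{sec:efunc}

We now show that, for small $\delta$, the first two bands are governed by $C^\alpha$, and that their eigenfunctions are uniformly close to modulated combinations of $S_1$ and $S_2$.

\subsection{Reduction to the capacitance matrix}

Let $W$ be the orthogonal complement of $V_1^\alpha,V_2^\alpha$ in $H^\alpha$. Every $u\in H^\alpha$ is uniquely of the form $u=V_p+w$ with $w\in W$. Since $\nabla V_p=0$ in $D$,
\begin{equation}\label{eq:orth}
a(V_p,v)=\delta\langle V_p,v\rangle\qquad\text{for all }v\in H^\alpha,
\end{equation}
so this decomposition is also orthogonal for $a$.

\begin{lemma}\label{lem:P}
For every $w\in W$, we have $b(w,w)\lesssim a(w,w)$.
\end{lemma}

\begin{proof}
Let $m_j$ be the mean of $w$ over $D_j$. By Poincar\'e's inequality on each $D_j$, followed by extension and cut-off inside $Y$, there is $g\in H^\alpha$ with $g=w-V_m$ on $D$ and $\|g\|\lesssim\|\nabla w\|_{L^2(D)}$. Both $w$ and $w-V_m-g$ are orthogonal to $V_m$, the latter because it vanishes on $D$. Hence $\|V_m\|^2=-\langle g,V_m\rangle$, so $\|V_m\|\le\|g\|$ and
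\[
\|w\|_{L^2(D)}\lesssim\|V_m+g\|\lesssim\|\nabla w\|_{L^2(D)}.
\]
It remains to note that $\delta\|w\|^2_{L^2(Y)}\lesssim\delta\|w\|^2\le a(w,w)$.
\end{proof}

\begin{lemma}\label{lem:red}
Let $\lambda_1^\alpha\le\lambda_2^\alpha$ be the eigenvalues of $C^\alpha$. For small $\delta$,
\begin{equation}\label{eq:bands}
\frac{|D_1|}{\delta}(\omega_j^\alpha)^2=\lambda_j^\alpha+\O(\delta)\quad(j=1,2),\qquad \omega_3^\alpha\gtrsim1,\qquad \omega_1^{\alpha^*}=\omega_2^{\alpha^*}.
\end{equation}
If $u=V_p+w$ is a normalized eigenfunction with frequency $\omega\in\{\omega_1^\alpha,\omega_2^\alpha\}$, then
\begin{equation}\label{eq:matrix}
|p|=1+\O(\delta),\qquad \|w\|_{L^2(D)}=\O(\delta),\qquad C^\alpha p=\frac{|D_1|\omega^2}{\delta}\,p+\O(\delta).
\end{equation}
\end{lemma}

\begin{proof}
The min--max principle gives $(\omega_2^\alpha)^2\lesssim\delta$ by testing with the functions $V_p$. It gives $\omega_3^\alpha\gtrsim1$ by Lemma \ref{lem:P}, since $W$ has codimension two.

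Let $u=V_p+w$ be any normalized element of the span of the first two eigenfunctions. By \eqref{eq:orth}, \eqref{eq:weak} and Lemma \ref{lem:P},
\[
a(w,w)=a(u,w)\le(\omega_2^\alpha)^2\,b(u,u)^{1/2}b(w,w)^{1/2}\lesssim\delta\,a(w,w)^{1/2}.
\]
Therefore $b(w,w)\lesssim a(w,w)\lesssim\delta^2$. As $b(V_p,V_p)=|D_1||p|^2(1+\O(\delta))$, the first two estimates in \eqref{eq:matrix} follow. In particular, $u\mapsto p$ maps this span bijectively onto $\C^2$. Since $a(u,u)=\delta p^*C^\alpha p+a(w,w)$, we also have
\[
\frac{|D_1|}{\delta}\,\frac{a(u,u)}{b(u,u)}=\frac{p^*C^\alpha p}{|p|^2}+\O(\delta).
\]
Taking the minimum and the maximum proves the first formula in \eqref{eq:bands}. If $u$ is an eigenfunction, the choice $v=V_i^\alpha$ in \eqref{eq:weak} gives
\[
\delta(C^\alpha p)_i=\omega^2b(u,V_i^\alpha)=\omega^2\big(|D_1|p_i+\O(\delta)\big),
\]
which completes the proof of \eqref{eq:matrix}.

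At $\alpha=\alpha^*$, the maps $u\mapsto u\circ R_1$ and $u\mapsto\overline{u\circ R_0}$ preserve $W$ and each eigenspace. By \eqref{eq:sym}, they send $p$ to $(p_1,\tau p_2)$ and to $(\bar p_2,\bar p_1)$. No complex line in $\C^2$ is invariant under both maps, so the first eigenvalue is not simple.
\end{proof}

\subsection{Pointwise behaviour of the Bloch eigenfunctions}

\begin{lemma}\label{lem:sup}
For $u$ and $p$ as in \eqref{eq:matrix}, uniformly in $y\in\R^2$,
\[
u(y)=e^{\iu\zeta\cdot y}\big(p_1S_1(y)+p_2S_2(y)\big)+\O\big(\sqrt\delta+|\zeta|\big).
\]
\end{lemma}

\begin{proof}
We have $a(u,u)=\omega^2|D_1|\lesssim\delta$, and hence $\|u\|_{H^1(Y)}\lesssim1$.

\emph{Step 1: $u=p_j+\O(\sqrt\delta)$ on $\p D_j$.} Fix $y^*\in\p D_j$, and flatten the boundary near $y^*$ by a bi-Lipschitz chart. For $r\le r_0$, let $U_r\subset Y$ be the set corresponding to the disc of radius $r$ about $y^*$, so that $U_r\cap D$ corresponds to a half-disc. The radius $r_0$ and the Lipschitz constants can be chosen independently of $y^*$. Put
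\[
F(r)=\int_{U_r}\sigma|\nabla u|^2,\qquad N=U_{2r}\setminus U_r\quad(2r\le r_0),
\]
and let $m$ be the mean of $u$ over $N\cap D$. Poincar\'e's inequality $\|u-m\|_{L^2(X)}\lesssim r\|\nabla u\|_{L^2(X)}$ holds for $X=N\cap D$, for $X=N$ and for $X=U_{2r}$. Since $\sigma\le\chi_D+\delta\le2\sigma$ in $Y$, the first two cases give
\[
\int_N\sigma|u-m|^2\lesssim r^2\big(F(2r)-F(r)\big).
\]
Let $0\le\eta\le1$ be a cut-off which equals $1$ on $U_r$, vanishes outside $U_{2r}$, and satisfies $|\nabla\eta|\lesssim1/r$. Testing \eqref{eq:weak} with $\eta^2(u-m)$, we obtain
\[
F(r)\le2\int_N\sigma|\nabla u||\nabla\eta||u-m|+\omega^2\int_{U_{2r}}|u||u-m|\le K_0\big(F(2r)-F(r)+\delta r\big),
\]
with $K_0\ge2$ independent of $\delta$, $r$ and $y^*$. Thus $F(r)\le\vartheta F(2r)+\delta r$, where $\vartheta=K_0/(K_0+1)\in(\frac12,1)$. As $F(r_0)\lesssim\delta$, iteration gives $F(r_n)\lesssim\delta\vartheta^n$ for $r_n=2^{-n}r_0$.

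Let $m_n$ be the mean of $u$ over $U_{r_n}\cap D$. In two dimensions, Poincar\'e's inequality gives $|m_{n+1}-m_n|\lesssim F(r_n)^{1/2}\lesssim\sqrt\delta\,\vartheta^{n/2}$. Now $m_n\to u(y^*)$ by continuity, and $m_0=p_j+\O(\delta)$ by \eqref{eq:matrix}. Summing over $n$ proves the claim.

\emph{Step 2: the whole plane.} The error $E=e^{-\iu\zeta\cdot y}u-p_1S_1-p_2S_2$ is continuous and $\alpha^*$-quasi-periodic. By Step 1, it is $\O(\sqrt\delta+|\zeta|)$ on $\p D$, and hence on $\p\Ccal$. Away from $\p\Ccal$,
\[
\Delta E=G:=-e^{-\iu\zeta\cdot y}\big((\omega^2+|\zeta|^2)u+2\iu\zeta\cdot\nabla u\big),\qquad \|G\|_{L^2(Y)}\lesssim\delta+|\zeta|.
\]
Solve $\Delta E_0=G$ in $\R^2$ by an $\alpha^*$-quasi-periodic Fourier series. Since $\sum_{q\in\Lambda^*}|\alpha^*+q|^{-4}<\infty$, the series converges absolutely and $\sup|E_0|\lesssim\|G\|_{L^2(Y)}$. The function $|E-E_0|$ is continuous, periodic, and subharmonic away from $\p\Ccal$. It therefore attains its maximum on $\p\Ccal$, and the lemma follows.
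\end{proof}

\section{Homogenization of the Bloch eigenfunctions near the Dirac points}\label{sec:hom}

We now shrink the crystal by a factor $s>0$. By the change of variables $y=x/s$, the eigenfunctions of the new crystal at quasi-periodicity $\alpha/s$ are $u_s(x)=u(x/s)$, with frequencies $\omega_j^\alpha/s$. We call $u_s$ normalized when $u$ is. The contrast is tied to the scale as in \cite{AHY}.

\begin{asump}\label{as:scale}
There is a constant $\mu>0$ such that $\delta=\mu s^2$.
\end{asump}

The Dirac frequency, which is a double eigenfrequency by \eqref{eq:bands}, and the constant $\lambda_0$ are
\[
\omega^*=\frac{\omega_1^{\alpha^*}}{s}=\frac{\omega_2^{\alpha^*}}{s},\qquad \lambda_0=\frac1{2\sqrt{c_1|D_1|}}.
\]
We can now state and prove the main theorem of \cite{AHY}. From here on, constants may also depend on $\mu$ and on the numbers $\beta$ and $K$ below.

\begin{theorem}\label{thm:main}
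Fix $\beta\in\R$ and $K>|\beta|/(\lambda_0|c|)$, and let $\omega=\omega^*+\beta\sqrt\delta$. Under Assumption \ref{as:scale}, the following statements hold for all sufficiently small $s$.
\begin{itemize}
\item[(i)] Every closed ray from the origin contains a vector $\tilde\alpha$ with $|\tilde\alpha|\le K$ such that $\omega$ is a Bloch eigenfrequency at $\alpha^*/s+\tilde\alpha$.
\item[(ii)] Let $|\tilde\alpha|\le K$, and let $u_s$ be any normalized Bloch eigenfunction with frequency $\omega$ and quasi-periodicity $\alpha^*/s+\tilde\alpha$. Then there are a unit vector $(A,B)\in\C^2$ and a real vector $\xi=\tilde\alpha+\O(s)$ such that
\begin{equation}\label{eq:main}
u_s(x)=Ae^{\iu\tilde\alpha\cdot x}S_1\Big(\frac xs\Big)+Be^{\iu\tilde\alpha\cdot x}S_2\Big(\frac xs\Big)+\O(s)
\end{equation}
uniformly in $x\in\R^2$, and $[\tilde u_1,\tilde u_2]^T=e^{\iu\xi\cdot x}[A,B]^T$ solves the Dirac system
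\begin{equation}\label{eq:dirac}
\lambda_0\begin{bmatrix}0&-\iu c(\p_1-\iu\p_2)\\-\iu\bar c(\p_1+\iu\p_2)&0\end{bmatrix}
\begin{bmatrix}\tilde u_1\\ \tilde u_2\end{bmatrix}
=\frac{\omega-\omega^*}{\sqrt\delta}\begin{bmatrix}\tilde u_1\\ \tilde u_2\end{bmatrix}.
\end{equation}
\end{itemize}
Consequently, $e^{\iu\tilde\alpha\cdot x}[A,B]^T$ satisfies \eqref{eq:dirac} up to a residual $\O(s)$, uniformly in $\R^2$. Also, \eqref{eq:main} holds with $\xi$ in place of $\tilde\alpha$, uniformly on bounded sets.
\end{theorem}

\begin{proof}
In the unscaled crystal, the quasi-periodicity is $\alpha=\alpha^*+s\tilde\alpha$ and the frequency is $s\omega$. By \eqref{eq:bands}, we have $s\omega/\sqrt\delta=\sqrt{c_1/|D_1|}+\beta s+\O(s^2)$. Squaring this, and using Lemma \ref{lem:C}, we get
\begin{equation}\label{eq:two}
\frac{|D_1|(s\omega)^2}{\delta}=c_1+\frac{s\beta}{\lambda_0}+\O(s^2),\qquad C^\alpha=c_1I+sM(\tilde\alpha)+\O(s^2).
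\end{equation}

(i) If $\beta=0$, take $\tilde\alpha=0$. If $\beta>0$, then $\omega_2^\alpha<s\omega$ at $\tilde\alpha=0$. When $|\tilde\alpha|=K$, we have $\lambda_2^\alpha=c_1+s|c|K+\O(s^2)$, so $\omega_2^\alpha>s\omega$ by \eqref{eq:bands} and \eqref{eq:two}. The intermediate value theorem gives the claim. If $\beta<0$, argue in the same way with $\omega_1^\alpha$.

(ii) Since $s\omega=\O(s)$, the function $u(y)=u_s(sy)$ belongs to one of the first two bands. Write $u=V_p+w$. Inserting \eqref{eq:two} into \eqref{eq:matrix} and dividing by $s$, we find
\begin{equation}\label{eq:alg}
\lambda_0M(\tilde\alpha)p=\beta p+\O(s),\qquad |p|=1+\O(s^2).
\end{equation}
As $|M(\tilde\alpha)p|=|c||\tilde\alpha||p|$, it follows that $\lambda_0|c||\tilde\alpha|=|\beta|+\O(s)$. Recall that $c\ne0$ by Lemma \ref{lem:c}.

If $\beta=0$, take $\xi=0$ and $(A,B)=p/|p|$. If $\beta\neq0$, then $\tilde\alpha\ne0$, and we take
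\[
\xi=\frac{|\beta|}{\lambda_0|c|}\,\frac{\tilde\alpha}{|\tilde\alpha|}=\tilde\alpha+\O(s).
\]
The Hermitian matrix $\lambda_0M(\xi)$ has eigenvalues $\pm\beta$, and \eqref{eq:alg} remains true with $\xi$ in place of $\tilde\alpha$. Hence the component of $p$ in the eigenspace of $-\beta$ is $\O(s)$. Let $(A,B)$ be the other component, divided by its length.

In both cases, $\xi=\tilde\alpha+\O(s)$, $(A,B)=p+\O(s)$ and $\lambda_0M(\xi)[A,B]^T=\beta[A,B]^T$. The last identity is \eqref{eq:dirac}. Since $S_1$ and $S_2$ are bounded, Lemma \ref{lem:sup} with $\zeta=s\tilde\alpha$ and $y=x/s$ gives \eqref{eq:main}. The two final assertions follow from $\xi-\tilde\alpha=\O(s)$.
\end{proof}

\begin{remark}
The statement in \cite{AHY} does not distinguish $\xi$ from $\tilde\alpha$. The derivation there arrives at \eqref{eq:alg}, including its remainder $\O(s)$, and omits the remainder when passing to \eqref{eq:dirac}. Exact equality $\xi=\tilde\alpha$ would require $\lambda_0|c||\tilde\alpha|=|\beta|$ to hold without error at positive $s$, which neither argument asserts. The two final assertions of Theorem \ref{thm:main} are the precise forms of that statement with a single wave vector.
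\end{remark}

\begin{remark}
For $\beta\ne0$, up to a factor of modulus one,
\[
(A,B)=\frac1{\sqrt2}\Big(\operatorname{sgn}(\beta)\,\frac{c}{|c|}\,\frac{\tilde\alpha_1-\iu\tilde\alpha_2}{|\tilde\alpha|},\ 1\Big).
\]
Each envelope solves $\Delta\tilde u_j+\beta^2(\lambda_0|c|)^{-2}\tilde u_j=0$, which is the near-zero index equation of \cite{AHY}.
\end{remark}

\begin{remark}
The second Dirac point equals $-\alpha^*$ modulo $\Lambda^*$. Complex conjugation transfers Theorem \ref{thm:main} to that point. It replaces $S_j$ by $\overline{S_j}$ and $c$ by $-\bar c$, and exchanges $\p_1-\iu\p_2$ with $\p_1+\iu\p_2$.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

We have derived the Dirac system for the envelopes from five elementary lemmas about Dirichlet integrals. The reflection $R_3$ is needed only for Lemma \ref{lem:c}, so the theorem also holds for bubbles without mirror symmetry whenever $c\ne0$. We have not reproved the finer result of \cite{honeycomb} that the bands are conical as $\zeta\to0$ with $\delta$ fixed. The homogenization theorem concerns the regime $|\zeta|=\O(\sqrt\delta)$, where \eqref{eq:bands} and \eqref{eq:matrix} are sufficient.

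\end{document}
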